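\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\dA}{\mathsf{A}}
\newcommand{\dB}{\mathsf{B}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\dT}{\mathsf{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spn}{\operatorname{span}}
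\newcommand{\Fmax}{\widehat{\one_{\max}}}
\newcommand{\Fnon}{\widehat{\one_{\operatorname{non-max}}}}
\newcommand{\blk}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\title{The Fourier transform of maximality for quartic and quintic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fourier transform modulo $\pi^2$ of the condition that a quartic or quintic ring be maximal is evaluated over the integers of any non-archimedean local field. For quartic rings this extends a theorem of Hough to residue characteristics 2 and 3. His formula for the $L^1$ norm persists in characteristic 3 and changes in characteristic 2. For quintic rings, with residue field of size $q$, the transform is supported above three orbits modulo $\pi$, is non-zero at $\sim q^{45}$ of the $q^{80}$ frequencies, and has $L^1$ norm $\sim 44q^{97}$.
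\end{abstract}

\maketitle

\section{Introduction}

The secondary term in the count of cubic fields was established by Bhargava, Shankar and Tsimerman \cite{BST13} and by Taniguchi and Thorne \cite{TT13b}. The second proof sieves Shintani's zeta function for maximal rings, and the sieve is efficient because non-maximality at $p$ has a small Fourier transform modulo $p^2$ \cite{TT13a}. Hough \cite{H18} evaluated the same transform for quartic rings over $\zed_p$, $p>3$. His proof is a computer-assisted classification of orbits modulo $p^2$. It builds on the orbital exponential sums of Taniguchi and Thorne \cite{TT16}, which were calculated in odd characteristic.

This leaves the wildly ramified primes, and it leaves quintic rings, which are the last case of the parametrizations in \cite{WY92}, \cite{B04}, \cite{B08}. Neither appears to have been treated modulo $p^2$. Both are treated here by one argument, which works over every non-archimedean local field and uses no machine computation.

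\subsection{The spaces $2\otimes \operatorname{Sym}^2(3)$ and $4 \otimes \wedge^2(5)$}
For $n=4$, let $V$ be the space of pairs $x=(A,B)$ of quadratic forms in $u,v,w$. It has dimension $d=12$ and is acted on by $G=\GL_2\times\GL_3$. Let $X_x\subset\bP^2$ be the scheme $A=B=0$. The dual $V^*$ consists of pairs $\eta=(\eta_A,\eta_B)$ of symmetric bilinear forms on $\sL=\spn(u,v,w)$, a product $ll'$ of linear forms being paired with a bilinear form $M$ to give $M(l,l')$.

For $n=5$, let $U$ and $W$ have bases $u_1,\dots,u_4$ and $e_1,\dots,e_5$. Let $V$ be the space of linear maps $u\mapsto x(u)$ from $U$ to alternating forms on $W$. Here $d=40$ and $G=\GL_4\times\GL_5$. Write $x_{ab}$ for the linear form $x(\cdot)(e_a,e_b)$, and $x_{iab}=x_{ab}(u_i)$ for $a<b$. The dual coordinates on $V^*=U\otimes\wedge^2W$ are $\eta_{iab}$. Let $X_x\subset\bP(U)$ be cut out by the five $4\times4$ Pfaffians of $(x_{ab})$.

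The parametrization is used in the following form.

\begin{theorem*}[\cite{B04}, \cite{B08}]
There is a ring $R$, free of rank $n$ over the polynomial ring $\zed[V]$, whose generic fibre is the coordinate ring of the generic $X_x$ and whose discriminant is the irreducible relative invariant $\Disc$ of degree $d$. Every ring of rank $n$ over $\zed$ is a specialization $R_x$.
\end{theorem*}

Let $\fo$ be the ring of integers of a non-archimedean local field of any characteristic, with uniformizer $\pi$ and residue field $k$ of size $q$. Set $\fo_2=\fo/\pi^2$. Call $x\in V(\fo)$ \emph{maximal} if $R_x$ is not properly contained in another $\fo$-algebra which is free of rank $n$. This depends only on $x\bmod\pi^2$, see Lemma \ref{criterion}. Fix a character $\psi$ of $\fo_2$ which is non-trivial on $\pi\fo_2$, and put
\[
 \widehat f(\xi)=\sum_{x\in V(\fo_2)}f(x)\psi(\langle x,\xi\rangle),\qquad \xi\in V^*(\fo_2).
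\]
Norms are taken with counting measure. The \emph{standard frequencies} are
\[
\begin{array}{|l|l|l|}
\hline
 &\xi_1&\xi_2\\ \hline
n=4&(\operatorname{diag}(1,0,0),\,0)&(Q\oplus0,\,0),\quad Q\in\GL_2(\fo_2)\text{ symmetric}\\ \hline
n=5&u_1\otimes e_1\wedge e_2&u_1\otimes e_1\wedge e_3-u_2\otimes e_1\wedge e_2\\ \hline
\end{array}
\]
Let $\sO_0=\{0\}$, and let $\sO_j\subset V^*(k)$ consist of the $G(k)$-translates of the reductions of the $\xi_j$. When $n=5$ each $\sO_j$ is a single orbit. The next two theorems summarize the calculation.

\begin{theorem}\label{quartic_norms}
Let $n=4$. For every $\fo$, the transform $\Fnon$ is supported above $\sO_0\cup\sO_1\cup\sO_2$. With $K=(q-1)^4(q+1)^2(q^2+q+1)$,
\begin{align*}
\big\|\Fnon\big\|_1&=q^{24}+q^{14}K\,(2q^7+4q^6+12q^5+8q^4+6q^3+2q^2+\epsilon_q),\\
\big\|\Fnon\big\|_2^2&=q^{48}-q^{37}K\,(q^3+q^2+2q+1),\\
\big|\supp\Fnon\big|&=2q^{15}+q^{14}-2q^{13}-q^{12}+2q^{10}-q^8.
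\end{align*}
Here $\epsilon_q=(2q+1)(q^3+1)$ for odd $q$, $\epsilon_q=0$ for even $q>2$, and $\epsilon_2=36$.
\end{theorem}

\begin{theorem}\label{quintic_norms}
Let $n=5$. For every $\fo$, the transform $\Fnon$ is supported above the three orbits $\sO_0,\sO_1,\sO_2$. With $\Gamma=|\GL_4(k)||\GL_5(k)|/(q-1)$ and absolute implied constants,
\begin{align*}
\big\|\Fnon\big\|_1&=44q^{97}+O(q^{96}),\\
\big\|\Fnon\big\|_2^2&=q^{160}-q^{116}\Gamma\,(q^4+q^3+2q^2+2q+1),\\
\big|\supp\Fnon\big|&=q^{45}+O(q^{44}).
\end{align*}
\end{theorem}

For $\fo=\zed_p$ with $p>3$, Theorem \ref{quartic_norms} is \cite[Theorem 1]{H18} in factored form. The $L^2$ norms are equivalent to Bhargava's densities of maximal rings, and serve as a check. In Theorem \ref{quintic_norms} the $L^1$ norm is smaller by a factor of order $q^{9/2}$ than the bound obtained from the other two quantities by Cauchy--Schwarz.

The transforms themselves are given at every frequency in Theorems \ref{quartic_exact} and \ref{quintic_exact} of Section \ref{summation}. The quintic formula is a finite sum of explicit products indexed by flags. It is not reduced to a table of values on orbits, and the lower order terms in Theorem \ref{quintic_norms} are not determined.

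The proof starts from the fact that maximality is the regularity of $X_x$. This imposes one affine condition modulo $\pi^2$ at each ramified point, and there are at most two such points. That observation, which sharpens the tangent space argument of \cite{H18}, determines the support and reduces the problem to the residue field. The remaining sums are evaluated by expanding in functions which count flags, as in \cite{TT16} and the geometric decompositions of \cite{I26}.

\section*{Background and notation}
The bracket $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. A bar denotes reduction modulo $\pi$. Fourier transforms on $k$-vector spaces are unnormalized and use the character $\psi_1(a)=\psi(\pi a)$. Thus the indicator function of a subspace $N$ has transform $|N|\one_{N^\perp}$. The non-zero vectors in $k^m$ and the invertible $2\times 2$ matrices have the transforms
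\[
 \phi_m(b)=q^m[b=0]-1,\qquad
 \Phi(M)=(q^2-1)(q^2-q),\ \ q-q^2,\ \ q\quad\text{for }\rk M=0,1,2 .
\]
For $f$ on $k^m$ put $\|f\|_A=q^{-m}\|\widehat f\|_1$. This norm is unchanged by extension by zero, and is multiplicative on functions of separate variables. It equals $1$ for a subspace, $2+O(q^{-1})$ for the non-zero vectors, and $2q+O(1)$ for the invertible $2\times2$ matrices.

For a binary quadratic form $J$, let $\chi(J)$ be $1$ if $J$ has two distinct rational roots, $-1$ if $J$ is irreducible, and $0$ if $J$ is zero or has a double root. For a symmetric $2\times2$ matrix $M$, let $i(M)$ be the number of isotropic points in $\bP^1(k)$. Let $\nu_i$ count the invertible $M$ with $i(M)=i$. The non-zero values are
\begin{equation}\label{nu}
\begin{aligned}
 \nu_0&=\tfrac12q(q-1)^2,& \nu_2&=\tfrac12q(q^2-1)&&(q\text{ odd}),\\
 \nu_1&=(q-1)(q^2-1),& \nu_{q+1}&=q-1&&(q\text{ even}).
\end{aligned}
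\end{equation}
The second line holds because for even $q$ the function $l\mapsto M(l,l)$ is the square of a linear form.

\section{Conditions of maximality}

The first lemma belongs to the theory of Gorenstein covers \cite{CE96}, \cite{C96}, \cite{W11}. A proof is included to cover all characteristics.

\begin{lemma}\label{gorenstein}
Let $x$ be a point of $V$ over a field or over $\fo$. The closed fibre of $X_x$ is finite if and only if the closed fibre of $R_x$ is Gorenstein, and then $X_x=\Spec R_x$.
\end{lemma}

\begin{proof}
Let $X\subset\bP^{n-2}\times V$ be the universal scheme over $\zed$. It is a locally trivial bundle over $\bP^{n-2}$. The fibre is an affine space if $n=4$, and is the product of an affine space with the cone over $\operatorname{Gr}(2,5)$ if $n=5$. So $X$ is integral and normal of codimension $n-2$. By the Koszul or Buchsbaum--Eisenbud \cite{BE77} resolution, it is Gorenstein with $\omega_{X/V}\cong\mathcal O(1)$.

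Since $\Disc$ is squarefree, $R$ is the integral closure of $\zed[V]$ in the function field of $X$. Hence there is a proper birational map $\rho:X\to\Spec R$. By Zariski's main theorem it is an isomorphism near every finite fibre. This proves everything when the closed fibre of $X_x$ is finite.

The locus where $\rho$ is not quasi-finite lies in the locus where the fibres of $X\to V$ have a non-zero tangent vector. The latter is an irreducible divisor, given by the determinant of a generic $(n-2)\times(n-2)$ Jacobian matrix, together with the locus $x(u)=0$ of codimension $7$ when $n=5$. This divisor contains points isolated in their fibres: take $x=(w^2,uv)$, or any $x$ in the set $\Pi_3$ in the proof of Lemma \ref{one_point}. So $\rho$ is an isomorphism outside codimension $2$ in $X$.

Now suppose that the closed fibre of $R_x$ is Gorenstein. Then $\omega_{R/V}$ is invertible near it. The line bundles $\rho^*\omega_{R/V}$ and $\mathcal O(1)$ agree there outside codimension $2$, so they agree by normality. Thus $\mathcal O(1)$ is trivial on these fibres of $\rho$, which are therefore finite.
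\end{proof}

\begin{definition}
An element $x\in V(k)$ is \emph{curvilinear} if $X_x$ is finite and its tangent spaces have dimension at most $1$. A geometric point of $X_x$ with non-zero tangent space is \emph{ramified}.
\end{definition}

A curvilinear $x$ has at most two ramified points, since $X_x$ has length $n\le5$. Each ramified point $P$ determines a vector $\zeta_P\in V^*$, up to a scalar, as follows.
\begin{itemize}
\item If $n=4$, exactly one member $\lambda_1A+\lambda_2B$ of the pencil is singular at $P$. Put $\zeta_P=\lambda\otimes P\otimes P$.
\item If $n=5$, then $x(P)\neq0$, since otherwise the tangent space would have dimension $3$. So $x(P)$ has a kernel $W_3$ of dimension $3$, and the tangent space is the kernel of $U/P\to\wedge^2W_3^*$. Hence exactly one plane $E=\spn(e,e')\subset W_3$ is isotropic for all $x(u)$. Put $\zeta_P=P\otimes e\wedge e'$.
\end{itemize}
Tensors of these shapes are called \emph{pure}. The non-zero pure tensors over $k$ make up $\sO_1$.

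\begin{lemma}\label{criterion}
An element $x\in V(\fo)$ is maximal if and only if $\bar x$ is curvilinear and $\langle x,\tilde\zeta_P\rangle\not\equiv0\bmod\pi^2$ at each ramified point $P$. Here $\tilde\zeta_P$ is any pure lift of $\zeta_P$ to an unramified extension of $\fo$.
\end{lemma}

\begin{proof}
If $R_x$ has a non-zero ideal $I$ of square zero, then it is properly contained in $R_x+\pi^{-j}I$ for large $j$. If $R_x$ is reduced then its normalization is finite over $\fo$. So $x$ is maximal if and only if $R_x$ is regular. By Lemma \ref{gorenstein}, this holds if and only if $\bar x$ is curvilinear and $X_x$ is regular at the ramified points.

Pass to an unramified extension over which $P$ is rational, and let $\mathfrak m$ be the maximal ideal of $\bP^{n-2}_{\fo}$ at $P$. Choose bases in which $\tilde\zeta_P=\xi_1$, and for $n=5$ let $e_3$ also reduce into $\ker\bar x(P)$. Near $P$, the scheme $X_x$ has $n-2$ equations, and it is regular exactly when they are independent in $\mathfrak m/\mathfrak m^2$.

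For $n=4$ the equations are $A,B$. For $n=5$ they are the three Pfaffians involving the unit $x_{45}$, which modulo $\mathfrak m^2$ are unit multiples of $x_{12},x_{13},x_{23}$. In both cases the first equation is congruent to the constant $\langle x,\tilde\zeta_P\rangle$ modulo $\mathfrak m^2$, and the others are independent modulo $(\mathfrak m^2,\pi)$. The claim follows.
\end{proof}

\section{The maximal exponential sums}

From now on $x$ denotes an element of $V(k)$. For $n=5$, the symbols $U_i\subset U$ and $W_a\subset W$ denote members of flags, of dimensions $i$ and $a$. Coordinates are always taken in bases adapted to the flag under discussion. For a flag $\omega=(U_2;W_1\subset W_3)$ put
\[
 N_\omega=\{x:\ x_{12}=x_{13}=0,\text{ and } x_{14},x_{15},x_{23}\text{ vanish on }U_2\}.
\]

\begin{lemma}\label{pairs}
Let $x$ be curvilinear with two ramified points $P_1,P_2$. If $n=4$, the same member of the pencil is singular at both, and it is the double line $P_1P_2$. If $n=5$, the planes $E_1,E_2$ meet in a line, and $x\in N_\omega$ for $\omega=(P_1+P_2;\,E_1\cap E_2\subset E_1+E_2)$. In both cases a rational vector $a_1\zeta_{P_1}+a_2\zeta_{P_2}$ with $a_1a_2\ne0$ lies in $\sO_2$.
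\end{lemma}

\begin{proof}
A conic which is singular at one of the points and passes through the other contains the line $P_1P_2$. Two distinct members of the pencil cannot both do so.

For $n=5$, if $E_1=E_2$ then this plane lies in the kernel of $x(u)$ for all $u\in P_1+P_2$. If $E_1\cap E_2=0$ then the hyperplane $E_1+E_2$ is isotropic for all these $x(u)$. Either way $X_x$ contains a line, which is excluded. The conditions defining $N_\omega$ follow because $E_j\subset\ker x(P_j)$ and $E_j$ is isotropic for every $x(u)$. The last statement is now clear from the definition of $\zeta_P$.
\end{proof}

Let $Y$ be the set of lines spanned by elements of $\sO_1$. Define the following functions on $V(k)$, all supported on the curvilinear elements.
\begin{itemize}
\item $c$ is the indicator function of the curvilinear elements.
\item For $y\in Y$, $f_y$ indicates that there is a ramified point with $\zeta_P\in y$, and $f_y'$ indicates that there is also a second ramified point. Put $f_1=\sum_yf_y$.
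\item $f_2$ is $1$ if there are two rational ramified points, $-1$ if there are two conjugate ones, and $0$ otherwise.
\end{itemize}

\begin{lemma}\label{reduction}
The transform $\Fmax$ is $G(\fo_2)$-invariant and is supported above $\sO_0\cup\sO_1\cup\sO_2$. For $\eta\in V^*(k)$ and $y=k\bar\xi_1$,
\begin{align}
\Fmax(\pi\eta)&=q^d\,\widehat\mu(\eta),\qquad \mu=c-q^{-1}f_1+q^{-2}f_2,\label{red0}\\
\Fmax(\xi_1+\pi\eta)&=-q^{d-1}\widehat{f_y}(\eta)+q^{d-2}\widehat{f'_y}(\eta),\label{red1}\\
\Fmax(\xi_2+\pi\eta)&=q^{d-2}\sum_{x:\ \bar\xi_2\in\spn(\zeta_{P_1},\zeta_{P_2})}f_2(x)\psi_1(\langle x,\eta\rangle).\label{red2}
\end{align}
\end{lemma}

\begin{proof}
Invariance follows from Lemma \ref{criterion}. Fix a curvilinear $x$, and let $\sM(x,\xi)$ be the sum of $\psi(\langle\tilde x,\xi\rangle)$ over its maximal lifts $\tilde x\in V(\fo_2)$. For each ramified closed point $P$, choose $\zeta_P$ over $k(P)$ and a pure lift $\tilde\zeta_P$. The map
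\[
 \tilde x\mapsto(c_P)_P=\big(\pi^{-1}\langle\tilde x,\tilde\zeta_P\rangle\big)_P\in\prod_Pk(P)
\]
is affine on the set of all lifts. It is onto, because the vectors $\zeta$ attached to distinct geometric points are independent. A lift is maximal exactly when all $c_P\ne0$.

Translating along the fibres of this map shows that $\sM(x,\xi)=0$ unless $\bar\xi=\sum_P\tr(a_P\zeta_P)$ for some $a_P\in k(P)$. In that case rescale the $\zeta_P$ so that $\xi=\sum_{P\in I}\tr\tilde\zeta_P+\pi\eta'$ for a set $I$ of ramified closed points. Summing over the $c_P\neq0$ gives
\[
 \sM(x,\xi)=q^d\psi_1(\langle x,\eta'\rangle)\prod_{P\in I}\big(-q^{-\deg P}\big)\prod_{P\notin I}\big(1-q^{-\deg P}\big).
\]
By Lemma \ref{pairs}, $\bar\xi\in\sO_j$ where $j$ is the total degree of $I$. This proves the support statement, (\ref{red0}) and (\ref{red1}).

For (\ref{red2}), let $Z$ be the space of pairs $(Q'\oplus0,0)$ if $n=4$, and $U_2\otimes(W_1\wedge W_3)$ if $n=5$. It contains $\xi_2$, and the $\tilde\zeta_P$ may be chosen in it. Then $\eta'-\eta\in Z$, and $x$ annihilates $Z$ by Lemma \ref{pairs}.
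\end{proof}

\section{Evaluation of exponential sums: quartic rings}

In this section $l$ ranges over lines and $H$ over planes in $\sL$. The members of the pencil $\eta$ are $\eta_\theta$, $\theta\in\bP^1(k)$. For a pair of symmetric forms, or for a single form, set
\[
 \alpha=\#\{H:\eta(H,H)=0\},\quad \beta=\#\{l:\eta l=0\},\quad \gamma=\#\{l\subset H:\eta(l,H)=0\}.
\]
For a pair, also set $s_\theta=\#\{l:\eta_\theta l=0,\ \eta(l,l)=0\}$ and
\[
 D=\#\{(\theta,H):\eta_\theta H=0,\ \eta(H,H)=0\},\qquad S=\sum_\theta s_\theta,\qquad S'=\sum_{\rk\eta_\theta\le1}(s_\theta-1).
\]

\subsection{Frequencies above $\sO_1$}
Let $y=k\bar\xi_1$ and $H=\spn(v,w)$. Put $\dA=\eta_A|_H$, $\dB=\eta_B|_H$ and $\db=\eta_B(u,\cdot)|_H$.

\begin{lemma}\label{quartic_one}
With this notation,
\begin{align*}
\widehat{f_y}(\eta)&=q^3[\dB=0]\phi_3(\dA)\phi_2(\db)-q^2\sum_{l\subset H}[\dB l=0]\phi_2(\dA l)\phi_1(\db l),\\
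\widehat{f'_y}(\eta)&=q^3[\dB=0]\sum_{l\subset H}\phi_1(\dA(l,l))\big(q^2[\db=0]-q[\db l=0]\big).
\end{align*}
\end{lemma}

\begin{proof}
The pairs in question have $A=A(v,w)$ and $B=ub(v,w)+B'(v,w)$. Such a pair is curvilinear exactly when $A\ne0$, $b\ne0$, and there is no common linear factor. A common factor lies in $H$ and is proportional to $b$, so there is at most one. Thus
\[
 f_y=[A\ne0][b\ne0]\Big(1-\sum_{l\subset H}[\,l\text{ divides }A,\ b,\ B'\,]\Big).
\]
By Lemma \ref{pairs}, $f_y'=\sum_{l\subset H}[A\in k^\times l^2][b\notin kl]$. Now transform each of $A,b,B'$ separately.
\end{proof}

\subsection{Frequencies above $\sO_2$}
If $\eta_Bw=0$, regard $\eta_B$ as a $2\times2$ matrix. Let $J$ be a non-zero binary quadratic form orthogonal to both $\bar Q$ and $\eta_B$ when these are independent, and let $J=0$ otherwise.

\begin{lemma}\label{quartic_two}
The sum in \eqref{red2} equals $q^4\phi_1(\eta_A(w,w))[\eta_Bw=0]\chi(J)$.
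\end{lemma}

\begin{proof}
The sum runs over $x=(aw^2,B)$ such that $a\ne0$ and $B_0=B(u,v,0)$ is orthogonal to $\bar Q$, and the weight is $\chi(B_0)$. Summing over $a$ and $B-B_0$ gives $q^3\phi_1(\eta_A(w,w))[\eta_Bw=0]$.

Each point of $\bP^1(k)$ is a root of exactly one of the $q+1$ lines of forms in $\bar Q^\perp$. Hence $\chi$ sums to zero over these lines. The sum over $B_0$ is therefore
\[
 \sum_{kB_0\subset \bar Q^\perp}\chi(B_0)\big(q[B_0\perp\eta_B]-1\big)=q\chi(J).\qedhere
\]
\end{proof}

\subsection{Frequencies above $\sO_0$}

\begin{lemma}\label{quartic_zero}
For all $\eta\in V^*(k)$,
\[
 \widehat\mu(\eta)=q^{12}[\eta=0]-q^7D+q^5(\alpha+\beta)+(q^4-2q^3)S+q^4S'-q^3+q^2+q .
\]
\end{lemma}

\begin{proof}
Put $m=q^2+q+1$. For a single form $M$, let $\kappa$ count the planes in $\ker M$. In every characteristic $(\alpha,\beta,\gamma,\kappa)$ equals
\[
 (0,0,q+1,0),\quad(i,1,1+q+iq,0),\quad(1,q+1,(q+1)^2,1),\quad(m,m,(q+1)m,m)
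\]
in ranks $3,2,1,0$, where $i$ refers to the form on $\sL/\ker M$. So the function $\tau(M)=q^2-q^3[\rk M\le2]+(q^6-q^5)[M=0]$ satisfies
\begin{equation}\label{tau}
\begin{aligned}
 \tau&=q^6[M=0]-q^3(\alpha+\beta)+q^2\gamma-q^3,\\
 -(q+1)\tau&=-q^5\kappa+q^3\alpha+q^3(q+1)\beta-q^2\gamma .
\end{aligned}
\end{equation}
For a pair $\eta$, a line $l$ with $\eta(l,l)=0$ contributes $0$, $1$ or $q+1$ to each of $\gamma$ and $S$, according as $\eta_Al,\eta_Bl$ span a space of dimension $2$, $1$ or $0$. Hence $\gamma=S$. In the same way, there are $S+q(q+1)\beta$ triples $(\theta,l\subset H)$ with $\eta_\theta l=0$ and $\eta(l,H)=0$.

\emph{The function $c$.} A pair is curvilinear exactly when $A,B$ are independent and have neither a common singular point nor a common line. An independent pair has at most one of each, and if it has both then they are incident. Let
\[
 \sigma=1-\#\{\text{common singular points}\}-\#\{\text{common lines}\}+\#\{\text{incident pairs of these}\}.
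\]
Then $c=\sigma\cdot\big(1-\#\{\text{vanishing members}\}+q[x=0]\big)$, and $\sigma(0)=q^3$. Each term is a sum of indicator functions of subspaces. By (\ref{tau}),
\[
 \widehat c=q^{12}[\eta=0]-q^6(\alpha+\beta)+q^4S-q^3-\sum_\theta\tau(\eta_\theta).
\]

\emph{The function $f_1$.} Sum Lemma \ref{quartic_one} over $y$, that is, over $(\theta,H)$ with $\eta_\theta$ in the role of $\eta_B$. Its two terms give
\begin{gather*}
 q^8D-q^6(q+1)\alpha+\sum_\theta(-q^5\kappa+q^3\alpha)(\eta_\theta),\\
 -q^5\big(S+q(q+1)\beta\big)+q^4(q+1)S+\sum_\theta\big(q^3(q+1)\beta-q^2\gamma\big)(\eta_\theta).
\end{gather*}
By (\ref{tau}), $\widehat{f_1}=q^8D-q^6(q+1)(\alpha+\beta)+q^4S-(q+1)\sum_\theta\tau(\eta_\theta)$.

\emph{The function $f_2$.} On binary forms $\chi(J)=\#\{\text{rational roots}\}-1-q[J=0]$, which has transform $q^2[\rk\le1]-q$. Let $n_r$ count the $\theta$ with $\rk\eta_\theta\le r$. Summing over the double line and its position in the pencil,
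\begin{align*}
 q^{-2}\widehat{f_2}&=q^2\sum_{\theta,\ l\subset\ker\eta_\theta}\big(q[\eta(l,l)=0]-1\big)\big(q[\rk\eta_\theta\le1]-1\big)\\
 &=q^4S'-q^3S+q^2n_2-(q^5-q^4)n_0 .
\end{align*}
Finally, $q^{-1}\sum_\theta\tau(\eta_\theta)=q^2+q-q^2n_2+(q^5-q^4)n_0$. Substituting in the definition of $\mu$ proves the lemma.
\end{proof}

\section{Evaluation of exponential sums: quintic rings}

\subsection{Patterns}
An element $y\in Y$ is now a flag $(U_1;W_2)$. The table below defines eight subsets $\Pi_j\subset V(k)$. In each, a coordinate $x_{iab}$ vanishes if $iab$ is componentwise at most one of the triples in the third column. The coordinates or blocks in the fourth column are invertible. The remaining $m_j$ coordinates are free. The set $\Pi_j$ depends only on $y$ and the subspaces in the second column.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|l|l|}
\hline
j&\text{Flag}&\text{Zero}&\text{Invertible}&m_j\\ \hline
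1&U_2,W_3&412,135,223&145,\ \blk{313}{323}{413}{423},\ \blk{214}{215}{224}{225}&17\\ \hline
2&U_3,W_4&412,125,324&134,\ \blk{413}{414}{423}{424},\ \blk{215}{225}{315}{325}&13\\ \hline
3&\text{complete}&412,135,215,224,313&145,225,234,314,323,413&16\\ \hline
4&\text{complete}&412,135,215,224,314&145,225,234,315,323,413&15\\ \hline
5&\text{complete}&423,125,134,215,224,314&135,225,234,315,324,414&13\\ \hline
6&\text{all but }W_4&413,125,215,323&423,\ \blk{134}{135}{224}{225},\ \blk{314}{315}{414}{415}&14\\ \hline
7&\text{complete}&413,125,215,324&134,225,315,414,423&15\\ \hline
8&\text{complete},\ E&413,125,215,314,323&135,224,315,414,423&14\\ \hline
\end{array}
\]
In $\Pi_8$ it is also required that $x_{134}=x_{234}=x_{334}=0$. There $E=\spn(e_1,e_3)$ is a plane other than $W_2$ between $W_1$ and $W_3$.

Let $\Sigma_{j,y}$ be the sum of the indicator functions of $\Pi_j$ over all flags of the listed type which extend $y$. Its Fourier transform is
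\begin{equation}\label{Fj}
 F_{j,y}(\eta)=q^{m_j}\sum_{\text{flags}}[\,\eta\text{ vanishes at the free coordinates}\,]\prod\phi_1(\eta_{iab})\prod\Phi(\text{block of }\eta).
\end{equation}
The products run over the single coordinates and the blocks in the fourth column.

\subsection{One ramified point}

\begin{lemma}\label{one_point}
For each $y\in Y$, $f_y=\Sigma_{1,y}-\Sigma_{2,y}+\Sigma_{3,y}+\Sigma_{4,y}-\Sigma_{5,y}$.
\end{lemma}

\begin{proof}
The conditions at the point $P=U_1$ are as follows: $x_{12}=0$; the form $x(u_1)$ has a three-dimensional kernel $W_3\supset W_2$; and the forms $x_{13},x_{23}$ are independent, with common kernel $U_2$, say. These conditions determine $W_3$ and $U_2$. Assume that they hold. If $X_x$ is finite then its other local rings are Gorenstein of length at most $3$, and so have tangent spaces of dimension at most $1$. Hence $f_y(x)=1$ if and only if $X_x$ is finite.

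Let $N(u)$ be the $2\times3$ matrix $(x_{ab}(u))_{a\le2<b}$, which depends only on $u\bmod U_1$, and let $b=(x_{45},-x_{35},x_{34})^t$. The equations of $X_x$ are $\rk N(u)\le1$ and $N(u)b(u)=0$. Let $\Delta\subset\bP(U/U_1)$ be the locus $\rk N\le1$. Since $N(u)b(u_1)\ne0$ for $u\notin U_2$, exactly one point of $X_x\setminus P$ lies over each point of $\Delta$ other than $U_2$. So $X_x$ is finite if and only if $\Delta$ is finite and the line $\bP(U_2)$ is not contained in $X_x$.

For $e=se_1+te_2$, let $N_e$ be the $3\times3$ matrix $(x(u_i)(e,e_b))_{i\ge2,\,b\ge3}$. Then $\Delta$ is the union of the projectivized left kernels of the $N_e$. There are three cases.

\emph{Case $N(u_2)=0$.} The line $\bP(U_2)$ lies in $X_x$, so $f_y(x)=0$.

\emph{Case $\rk N(u_2)=2$.} This says that $x\in\Pi_1$. The line does not lie in $X_x$. In suitable bases the first row and the first column of $N_e$ are both $(0,s,t)$, so $\rk N_e\ge2$ for all $e\ne0$. Let $L$ be the remaining $2\times2$ block of linear forms in $s,t$. Then $\det N_e=-(t,-s)L(t,-s)^t$, and $\Delta$ is finite if this cubic is non-zero.

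The linear map from $L$ to the cubic is onto, so its kernel has dimension $4$. The kernel therefore consists of the matrices $p^t(s,t)+(s,t)^tp'$ with $p,p'\in k^2$, which are all distinct. These are exactly the changes in $L$ caused by changing the complements to $U_2/U_1$ and $W_3/W_2$. So the cubic vanishes if and only if there are complements $U_3/U_1$ and $W_4/W_2$ with $x(U_3)(W_2,W_4)=0$. They are then unique, and $\Delta$ contains a line. For this flag the conditions on $x$ are those of $\Pi_2$. Conversely, for $x\in\Pi_2$ the inequality $x_{134}\neq0$ gives $W_3\not\subset W_4$, and the two invertible blocks place $x$ in the present case with $U_2\not\subset U_3$. This case contributes $\Sigma_{1,y}-\Sigma_{2,y}$.

\emph{Case $\rk N(u_2)=1$.} Let $W_1$ and $W_4/W_2$ be the left and right kernels of $N(u_2)$, and let $U_3=\ker x_{13}$. This completes the flag, and $x_{145},x_{225},x_{323},x_{413}$ are non-zero. The line $\bP(U_2)$ is not contained in $X_x$ exactly when $x_{234}\ne0$. Also
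\[
 N_e=\begin{pmatrix}0&0&tx_{225}\\ tx_{323}&sx_{314}+tx_{324}&sx_{315}+tx_{325}\\ sx_{413}+tx_{423}&sx_{414}+tx_{424}&sx_{415}+tx_{425}\end{pmatrix}.
\]
Since $N(u)\ne0$ for $u\notin U_1$, the left kernels for non-proportional $e$ meet trivially. So $\Delta$ is finite if and only if $\det N_e\not\equiv0$ and $\rk N_e\ge2$ for every $e\ne0$. The rank condition says that $(x_{314},x_{315})\ne0$.

If $x_{314}\ne0$ then $\det N_e\not\equiv0$, which gives $\Pi_3$. If $x_{314}=0\ne x_{315}$ then $x\in\Pi_4$, and the $x$ with $\det N_e\equiv0$ must be removed. The last two entries of the first column are independent linear forms. So $\det N_e\equiv0$ exactly when the second column is a constant multiple of the first. Equivalently, $x(U)(W_2,W_3')=0$ for a unique $W_3'\ne W_3$ between $W_2$ and $W_4$. Replacing $W_3$ by $W_3'$ turns these conditions into those of $\Pi_5$, and the replacement is reversed by taking $W_3=\ker x(u_1)$. This case contributes $\Sigma_{3,y}+\Sigma_{4,y}-\Sigma_{5,y}$.
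\end{proof}

\subsection{Two ramified points}
For $x\in N_\omega$ put
\[
 M=\begin{pmatrix}x_{314}&x_{315}\\x_{414}&x_{415}\end{pmatrix},\qquad v=(x_{323},x_{423}),\qquad T=(x_{iab})_{i=1,2;\ a=2,3;\ b=4,5}.
\]
Let $\chi(T)$ be the value of $\chi$ at the binary form $x_{24}x_{35}-x_{25}x_{34}$ on $U_2$. It is non-zero exactly when the cube $T$ is geometrically a sum of two decomposable tensors which are independent in each factor. It is $1$ when these two tensors are rational. So $\chi(T)$ may be computed by slicing in any of the three directions.

Suppose that $\chi(T)\ne0$, $\det M\ne0$ and $v\ne0$. Define $U_3=\ker x_{23}$, and define $W_4\supset W_3$ by $x(U_3)(W_1,W_4)=0$. Call $x$ \emph{exceptional} if $x(U_3)(E,W_4)=0$ for some plane $W_1\subset E\subset W_3$. Such a plane is unique, because $T$ has no vanishing slice, and its existence forces $\chi(T)=1$.

\begin{lemma}\label{two_points}
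An element $x$ is curvilinear with two ramified points and associated flag $\omega$ if and only if $x\in N_\omega$, $\chi(T)\ne0$, $\det M\ne0$, $v\ne0$, and $x$ is not exceptional. Moreover
\[
 f'_y=\Sigma_{6,y}-\Sigma_{7,y}-\Sigma_{8,y},\qquad
 f_2=\sum_\omega[x\in N_\omega][\det M\ne0][v\ne0]\chi(T)-\sum_y\Sigma_{7,y}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{pairs} it may be assumed that $x\in N_\omega$. Up to sign the Pfaffians are
\[
 x_{14}x_{23},\quad x_{15}x_{23},\quad x_{15}x_{24}-x_{14}x_{25},\quad x_{15}x_{34}-x_{14}x_{35},\quad x_{23}x_{45}-x_{24}x_{35}+x_{25}x_{34}.
\]
So $X_x$ meets $\bP(U_2)$ in exactly two points if and only if $\chi(T)\ne0$. Assume this. If $\det M=0$ then the first four Pfaffians vanish on a plane, and $X_x$ is infinite. If $\det M\neq0$ then the differentials of the Pfaffians have rank $2$ at each of the two points. These points are then ramified with associated flag $\omega$, the planes $E_j/W_1$ being the left kernels of the two singular slices of $T$.

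Off the line $\bP(U_2)$, the vector $e'=x_{15}(u)e_4-x_{14}(u)e_5$ is non-zero. Its direction corresponds bijectively to the plane spanned by $u$ and the line. The equations there become
\[
 x_{23}(u)=0,\qquad x(u)(e_2,e')=x(u)(e_3,e')=0 .
\]
For fixed $e'$ the last two equations are linear. On $U_2$ they have rank at least $1$, and they have rank $2$ for all but two directions $e'$. So $X_x$ is infinite if $v=0$.

If $v\ne0$ then only the plane $\bP(U_3)$ occurs. The two equations have rank $1$ on $U_3$ exactly when $x$ is exceptional, and then $X_x$ contains a line. Otherwise $X_x$ has at most one further point, which is reduced because the total length is $5$. This proves the first claim.

One of the two points has $\zeta_P\in y$ exactly when $U_1\subset U_2$, $W_1\subset W_2\subset W_3$ and $x_{124}=x_{125}=0$. Then $\chi(T)\ne0$ means that $x_{134}x_{225}\ne x_{135}x_{224}$, which gives $\Pi_6$. The exceptional elements form $\Pi_7$ if $E=W_2$, and $\Pi_8$ otherwise. This proves the formula for $f_y'$.

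Finally, an exceptional $x\in N_\omega$ lies in $\Pi_7$ for exactly one completion of $\omega$, namely that with $W_2=E$ and $U_1=\ker x_{25}|_{U_2}$. This proves the formula for $f_2$.
\end{proof}

Let $\mathsf M,\mathsf v,\dT$ be formed from $\eta$ as $M,v,T$ are from $x$, and put $\dT'=(\eta_{iab})_{i=3,4;\,a=2,3;\,b=4,5}$. The sum over all coordinates of $N_\omega$ other than $T$, subject to $\det M\neq0$ and $v\ne0$, is
\begin{equation}\label{Lambda}
 \Lambda_\omega(\eta)=q^{12}[\dT'=0][\eta_{i45}=0\text{ for all }i]\,\Phi(\mathsf M)\phi_2(\mathsf v).
\end{equation}
It remains to sum over $T$. Call $T$ \emph{symmetric} if $x_{13b}=x_{22b}$ for $b=4,5$, so that it is a pair of symmetric matrices $T_4,T_5$. The variable dual to a symmetric cube is the pair $\mathsf J$ of binary forms $\eta_{12b}s^2+(\eta_{13b}+\eta_{22b})st+\eta_{23b}t^2$, $b=4,5$.

\begin{lemma}\label{cubes}
The transform $\Psi$ of $\chi$ on all cubes, and its transform $\Psi_0$ on symmetric cubes, are as follows.
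\[
\begin{array}{|l|l|}
\hline
\dT&\Psi(\dT)\\ \hline
\text{no vanishing slice}&q^3\chi(\dT)\\
\text{one vanishing slice}&-q^4(q-1)\\
\text{decomposable, non-zero}&q^4(q-1)(q-2)\\
0&2q^4(q-1)^2(q+1)\\ \hline
\end{array}
\]
\[
\begin{array}{|l|l|}
\hline
\mathsf J&\Psi_0(\mathsf J)\\ \hline
\text{independent and coprime}&q^2\\
\text{independent with a common factor}&q^2(1-q)\\
\text{spanning one form, with $j$ rational roots}&q^4(j-1)-q^3j+q^2\\
0&q^2(q-1)^2(q+1)\\ \hline
\end{array}
\]
\end{lemma}

\begin{proof}
Let $r(T)$ count the $(e,e')\in\bP^1(k)^2$ with $T(\cdot,e,e')=0$. Let $z(T)$ count the vanishing slices in all three directions. In the four cases of the first table, $(r,z)$ is $(\chi+1,0)$, $(q+1,1)$, $(2q+1,3)$ and $((q+1)^2,3q+3)$. Hence
\[
 \chi=r-1-qz+q[T\ne0\text{ decomposable}]+(2q^2+q)[T=0].
\]
The transforms of $r$, of $z$, and of the indicator function of the non-zero decomposable cubes are respectively
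\[
 q^6\#\{(e,e'):\dT\in U_2\otimes e\otimes e'\},\qquad q^4z(\dT),\qquad q^2r(\dT)-(q+1)^2 .
\]
This gives $\Psi$.

On symmetric cubes the same values give $\chi=r-1-qz_1-qz_2+q^2[T=0]$. Here $z_1$ counts the vanishing members of the pencil $(T_4,T_5)$, and $z_2$ counts its common kernel lines. Let $a$ count the vanishing members of the pencil $\mathsf J$, and let $j$ count its common rational roots. Transforming term by term gives $\Psi_0=q^4aj-q^6[\mathsf J=0]-q^4a-q^3j+q^2$.
\end{proof}

\section{Summation}\label{summation}
Since $\Fnon=q^{2d}[\xi=0]-\Fmax$, it suffices by Lemma \ref{reduction} to give $\Fmax$ at $\pi\eta$ and at $\xi_j+\pi\eta$.

\begin{theorem}\label{quartic_exact}
Let $n=4$. For every $\fo$,
\begin{align*}
 q^{-12}\Fmax(\pi\eta)&=q^{12}[\eta=0]-q^7D+q^5(\alpha+\beta)+(q^4-2q^3)S+q^4S'-q^3+q^2+q,\\
 q^{-12}\Fmax(\xi_2+\pi\eta)&=q^2\phi_1(\eta_A(w,w))[\eta_Bw=0]\chi(J).
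\end{align*}
The values above $\sO_1$ are as follows, where $\beta(\dA)$ counts the lines in $\ker\dA$.
\[
\begin{array}{|l|l|}
\hline
\text{Case}&q^{-12}\Fmax(\xi_1+\pi\eta)\\ \hline
\rk\dB=2&0\\
\rk\dB=1,\ l=\ker\dB&q\,\phi_2(\dA l)\phi_1(\db l)\\
\dB=0,\ \db\ne0,\ l=\ker\db&q+q^5[\dA=0]+q^4[\dA l=0]-q^3[\dA(l,l)=0]-q^3\beta(\dA)\\
\dB=0,\ \db=0&(q-1)\big(q^3\beta(\dA)+q^3i(\dA)-q(q+1)-q^5(q+1)[\dA=0]\big)\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
Insert Lemmas \ref{quartic_one}, \ref{quartic_two} and \ref{quartic_zero} in Lemma \ref{reduction}.
\end{proof}

For $n=5$, let $\Omega=\{\Disc\neq0\}\subset V$. The transform $\widehat{\one_\Omega}$ over $k$ is given by Lemma \ref{building} in Appendix \ref{appendix}. Put
\begin{multline*}
 C(\eta)=q^{14}[\eta_{iab}=0\text{ whenever }i+a+b\ge10]\,[\eta_{135}+\eta_{225}=0]\\
 \times\phi_1(\eta_{125})\phi_1(\eta_{234})\phi_1(\eta_{315})\phi_1(\eta_{414})\phi_1(\eta_{423}).
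\end{multline*}
Let $\SL_2(k)^3$ act on $(u_3,u_4)$, on $(e_4,e_5)$, and simultaneously on $(u_1,u_2)$ and $(e_2,e_3)$. It fixes $\bar\xi_2$ and the standard flag $\omega_0=(U_2;W_1\subset W_3)$. It is transitive on the $(q+1)^3$ refinements $h=(U_3,W_2,W_4)$ of $\omega_0$. Write $C_h$ for $C$ evaluated in bases adapted to $h$ which are obtained by this action.

\begin{theorem}\label{quintic_exact}
Let $n=5$ and $y_0=k\bar\xi_1$. For every $\fo$, in the notation of \eqref{Fj}, \eqref{Lambda} and Lemma \ref{cubes},
\begin{align*}
q^{-38}\Fmax(\xi_2+\pi\eta)&=\Lambda_{\omega_0}\Psi_0(\mathsf J)-\sum_hC_h,\\
q^{-38}\Fmax(\xi_1+\pi\eta)&=F_{6,y_0}-F_{7,y_0}-F_{8,y_0}-q\,(F_{1,y_0}-F_{2,y_0}+F_{3,y_0}+F_{4,y_0}-F_{5,y_0}),\\
q^{-40}\Fmax(\pi\eta)&=\widehat{\one_\Omega}+(1-q^{-1})\sum_y(F_{1,y}-F_{2,y}+F_{3,y}+F_{4,y}-F_{5,y})\\
&\qquad+(1-q^{-2})\Big(\sum_yF_{7,y}-\sum_\omega\Lambda_\omega\Psi(\dT)\Big).
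\end{align*}
All terms on the right are evaluated at $\eta$.
\end{theorem}

\begin{proof}
The second formula is (\ref{red1}) combined with Lemmas \ref{one_point} and \ref{two_points}. Since $\one_\Omega=c-f_1+f_2$,
\[
 \mu=\one_\Omega+(1-q^{-1})f_1-(1-q^{-2})f_2 ,
\]
and the third formula follows from (\ref{red0}) in the same way.

In (\ref{red2}) the flag associated with $x$ must be $\omega_0$. The span of $\zeta_{P_1},\zeta_{P_2}$ corresponds to the kernel of $T:U_2\otimes W_3/W_1\to(W/W_3)^*$. So it contains $\bar\xi_2$ exactly when $T$ is symmetric. By Lemma \ref{two_points}, the sum is $\Lambda_{\omega_0}\Psi_0$ less the contribution of the exceptional $x$ with $T$ symmetric.

Sort these $x$ by $h=(U_3,E,W_4)$. For the standard $h$, they are the $x\in N_{\omega_0}$ with
\begin{gather*}
 x_{124}=x_{134}=x_{224}=x_{314}=x_{323}=x_{324}=0,\qquad x_{135}=x_{225},\\
 x_{125}x_{234}x_{315}x_{414}x_{423}\ne0 .
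\end{gather*}
The $13$ coordinates with $i+a+b\ge10$ are free. This set has transform $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic_norms}]
Write $m=q^2+q+1$ and $g=|\GL_2(k)|$. Let $\delta$ be $1$ for odd $q$ and $0$ for even $q$. Lemma \ref{quartic_zero} gives $\widehat\mu(0)=qK(q^3+q^2+2q+1)$, and the $L^2$ norm follows by Parseval. Let $L_j$ be the sum of $q^{-12}|\Fmax|$ above $\sO_j$. Then
\begin{equation}\label{total}
 \big\|\Fnon\big\|_1=q^{24}+q^{12}\big(L_0+L_1+L_2-2\widehat\mu(0)\big).
\end{equation}

\emph{Case $\sO_2$.} There are $(q+1)m$ choices of the vanishing member of $\bar\xi$ and of its kernel. Up to scalars there are $q(q+1)/2$ split forms $J$, each orthogonal to $(q-1)^2$ invertible $\bar Q$. There are $q(q-1)/2$ irreducible forms, each orthogonal to $q^2-1$ invertible $\bar Q$. In each case there are $q^2-q$ choices of $\eta_B$, and $\eta_A$ is arbitrary. So the support has $(q-1)^3(q+1)^2mq^8$ points, and $L_2=2q^9K$.

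\emph{Case $\sO_1$.} Each triple $(\dA,\db,\dB)$ accounts for $(q^2-1)mq^4$ frequencies. The values with $\rk\dB\le1$ are congruent to $q$ modulo $q^2$, so the support has $(q^2-1)mq^{11}$ points.

The triples with $\rk\dB=1$ have total absolute value $4q^3(q-1)^3(q+1)^2$. The values with $\dB=0$ sum to zero, since $f_y$ and $f'_y$ vanish when $A=0$. Among them, the negative ones are the following.
\begin{itemize}
\item For each $\db\ne0$, the value $q-q^3$ at $2q(q-1)$ matrices $\dA$. These are the matrices of rank one with $\dA l\neq0$, and those of rank two with $\dA(l,l)=0$.
\item For $\db=0$, the value $q-q^3$ at $\nu_0$ matrices, and the value $-q(q^2-1)^3$ at $\dA=0$.
\end{itemize}
Hence $L_1=K(4q^8+10q^7+8q^6+2q^5+\delta q^6)$.

\emph{Case $\sO_0$.} Here $\widehat\mu\equiv q\bmod q^2$, so all $q^{12}$ frequencies lie in the support. This completes the count of the support. Since $\mu(0)=0$, the sum $L_0$ is twice the total size of the negative values. Put
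\[
 \mathsf a_i=q(q-1)^2\big((q+1)(2q+1)-iq^3(q+2)\big),\qquad \mathsf c_i=q(q-1)\big(2iq^2-(q+1)^2\big).
\]
The non-zero $\eta$ are classified below. In rows 1--3 the pair spans a single form $M$, and in rows 4--8 it is independent. In rows 6--8, $\alpha=\beta=0$. Only the counts which are needed are listed.
{\small
\[
\begin{array}{|l|l|l|l|l|}
\hline
&\text{Type}&(D,\alpha+\beta,S,S')&\widehat\mu&\text{Number}\\ \hline
1&\rk M=1&(q+1,q+2,(q+1)^2,q^2+q)&-q(q+1)(q^2-1)^3&(q^2-1)m\\
2&\rk M=2&(i,i+1,1+q+iq,iq)&\mathsf a_i&(q+1)m\nu_i\\
3&\rk M=3&(0,0,q+1,q)&\mathsf a_0&\\
4&\alpha=\beta=1&(1,2,2q+1,q)&\mathsf a_1&(q+1)mg\\
5&\alpha+\beta=1&(0,1,q+1,0)&\mathsf a_0&\\
6&\text{some }\rk\eta_\theta=1&(0,0,i,i-1)&\mathsf c_i&(q^2-1)mq^3\nu_i\ (i\ne1)\\
7&\text{all }\rk\eta_\theta\geq2&(0,0,1,0)&\mathsf c_1&\\
8&\text{all }\rk\eta_\theta\geq2&(0,0,0,0)&-q(q^2-q-1)&q^4K\\ \hline
\end{array}
\]
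}
Rows 1--3 follow from the data on single forms in the proof of Lemma \ref{quartic_zero}. An independent pair has $\beta\le1$. If $\beta=1$ then, modulo its kernel, the pair spans the orthogonal complement of a binary quadratic form. This gives row 4 if that form has a double root, and row 5 otherwise. If $\beta=0$ and $\eta(H,H)=0$, then every member has rank two and the kernels sweep out $H$. This is again row 5, and it occurs $mq^2g$ times.

Now let $\alpha=\beta=0$. Lines counted by $s_\theta$ for two different $\theta$ would either coincide, giving $\beta>0$, or span a plane counted by $\alpha$. So $S\le1$ if no member has rank one. A member of rank one is unique, and its kernel $H$ contains every $l$ with $\eta(l,l)=0$. In that case $S=i$ is the number of isotropic points of the non-zero form which any other member induces on $H$. If $i\neq1$ then this form is invertible, which gives the count in row 6.

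Summed over rows 6--8,
\[
 \sum1=mg(q^6+q^4+q^3-q^2-q),\quad \sum S=mgq(q+1)(q^3+q^2-1),\quad\sum S'=mgq^3 .
\]
The first sum is $(q^6-1)(q^6-q)-m(q^3-1)(q^3-q)-mq^2g$, and the third follows from (\ref{nu}). For the second, fix $(\theta,l)$ and write the pair as $\blk000{\dA},\blk0{\db}{\db^t}{\dB}$. It lies in rows 6--8 exactly when $\dA\ne0$, $\db\ne0$, and $\ker\db$ is not isotropic for both $\dA$ and $\dB$. There are $(q^2-1)\big((q^3-1)q^3-(q^2-1)q^2\big)$ such triples. Row 8 therefore has $\sum(1-S+S')=q^4K$ elements.

For $q>2$, the negative values occur in rows 1, 2 (with $i\ge1$), 4, 6 (with $i=0$) and 8. By (\ref{nu}), their total sizes divided by $K$ are
\begin{gather*}
 q(q+1)^3,\qquad q^3(q^2+3q+1)+\tfrac\delta2q^2(2q+1),\qquad q^2(q^4+2q^3-2q^2-3q-1),\\
 \tfrac\delta2q^5(q+1),\qquad q^5(q^2-q-1).
\end{gather*}
For $q=2$ the value $\mathsf c_1=-2$ is negative as well. It occurs $2772-3\cdot168=2268$ times, since $\sum S=2772$ and $168$ pairs have $S=3$. As $K=63$, this adds $72$ to the list. Thus
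\[
 L_0=K\big(2q^7+4q^5+4q^4+2q^3+4q^2+2q+\delta(q^6+q^5+2q^3+q^2)+144[q=2]\big).
\]
Substituting $L_0,L_1,L_2$ in (\ref{total}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quintic_norms}]
Up to factors $1+O(q^{-1})$, there are $q^9$ flags $y$ and $q^{12}$ flags $\omega$, while $|\sO_1|=q^{10}$ and $|\sO_2|=q^{16}$.

\emph{Case $\sO_2$.} In Lemma \ref{cubes}, the coprime pairs, the independent pairs with a common factor, and the dependent pairs each contribute $q^8+O(q^7)$ to $\|\Psi_0\|_1$. Hence
\[
 q^{-40}\|\Lambda_{\omega_0}\Psi_0\|_1=2q\cdot2\cdot3q^2\,\big(1+O(q^{-1})\big)=12q^3+O(q^2).
\]
This term is supported on at most $q^{28}$ points, all with $\dT'=0$.

Each $C_h$ is supported on $q^{26}$ points and has $q^{-40}\|C_h\|_1=32+O(q^{-1})$. On the support of $C$ one has $\dT'=\eta_{324}\,u_3\otimes e_2\otimes e_4$, and $C$ does not depend on $\eta_{324}$. So a proportion $1-q^{-1}$ of both the support and the mass of $C_h$ lies in $\dT'\ne0$. In that region $\dT'$ determines $h$, so that no two terms overlap.

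It follows that above each point of $\sO_2$ the transform has mass $q^{78}(12q^3+32q^3+O(q^2))$ and support of size $q^{29}+O(q^{28})$. Multiplying by $|\sO_2|$ gives the two main terms.

\emph{Case $\sO_1$.} For $j=1,\dots,8$, the number of flags in (\ref{Fj}) is $O(q^{a_j})$ with $(a_j)=(4,4,7,7,7,6,7,8)$. So $\|\Sigma_{j,y}\|_A\ll q^7$ for $j\le5$ and $j=7$, and $\|\Sigma_{j,y}\|_A\ll q^8$ for $j=6,8$. Also $|\supp F_{j,y}|\ll q^{a_j+40-m_j}\le q^{34}$. The total mass above $\sO_1$ is therefore $O(q^{96})$, and the support has size $O(q^{44})$.

\emph{Case $\sO_0$.} By Lemma \ref{cubes}, $\|\chi\|_A\ll q^3$ on cubes. Together with the bounds just given, this shows that $\|f_1\|_A$ and $\|f_2\|_A$ are $O(q^{16})$. By Lemma \ref{building}, $\|\one_\Omega\|_A\ll q^{16}$. So these $q^{40}$ frequencies have total mass $O(q^{96})$.

Finally, put $\eta=0$. There are $\Gamma q^{-16}(q-1)^{-8}$ complete flags, and Lemmas \ref{one_point}, \ref{two_points} and \ref{cubes} give
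\[
 \widehat{f_1}(0)=\Gamma\Big(\frac{q^2+q+1}{q(q-1)^2}+\frac{q+1}{q^3(q-1)}\Big),\qquad
 \widehat{f_2}(0)=\frac{\Gamma\,(2q+1)}{q(q-1)^2(q+1)} .
\]
By Lemma \ref{open_orbit}, $|\Omega(k)|=\Gamma$. Hence $\widehat\mu(0)=\Gamma\,(1+q^{-1}+2q^{-2}+2q^{-3}+q^{-4})$, and Parseval gives the $L^2$ norm.
\end{proof}

\appendix
\section{The non-singular locus in the quintic space}\label{appendix}
Let $n=5$ and $G'=\SL_4\times\SL_5$. The first lemma is essentially known, see \cite{WY92}. It is proved here without restriction on the characteristic.

\begin{lemma}\label{open_orbit}
Points of $\Omega$ have finite stabilizer in $G'$, and $|\Omega(k)|=\Gamma$. If $x\in V(k)$ has $\Disc(x)=0$, then $\lambda(t)x\to0$ as $t\to0$ for some one-parameter subgroup $\lambda$ of $G'$ defined over $k$.
\end{lemma}

\begin{proof}
Let $x\in\Omega(\bar k)$. By Lemma \ref{gorenstein}, $X_x$ consists of five reduced points. By \cite{BE77} the five Pfaffians are independent and generate the ideal of these points, and a general Artinian reduction is Gorenstein with Hilbert function $1,3,1$. A linear form vanishing at four of the points would give a socle element of degree one. So the points form a projective frame, and the stabilizer has finite image in $\SL_4$. An element of $\SL_5$ which fixes $x$ also fixes the vector of Pfaffians, and hence is trivial.

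The group $\GL_1\times G'$ has dimension $40$, so all of its orbits on $\Omega$ are open, and it is transitive. By Lang's theorem, $|\Omega(k)|=|(\GL_1\times G')(k)|=\Gamma$.

If $f$ is a $G'$-invariant form of degree $j>0$, then $f^{40}/\Disc^j$ is constant on $\Omega$. So $f$ vanishes wherever $\Disc$ does, and such points are unstable. The last claim is now the Hilbert--Mumford criterion over a perfect field \cite{K78}.
\end{proof}

Consider the chamber $r_1\le\dots\le r_4$, $s_1\le\dots\le s_5$, $\sum r_i=\sum s_a=0$. Its walls and the $40$ hyperplanes $r_i+s_a+s_b=0$ cut it into finitely many relatively open cones $\sigma$, including $\{0\}$. These do not depend on $q$. A \emph{flag of type $\sigma$} consists of subspaces $U_i$ for $r_i<r_{i+1}$ and $W_a$ for $s_a<s_{a+1}$. Put $I_\sigma=\{iab:r_i+s_a+s_b\ge0\text{ on }\sigma\}$.

The next proof uses the convexity in the building which underlies \cite{K78}. Similar contractibility arguments are used for period domains \cite{DOR10}.

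\begin{lemma}\label{building}
For all $\eta\in V^*(k)$,
\[
 \widehat{\one_\Omega}(\eta)=q^{16}+\sum_\sigma(-1)^{\dim\sigma}q^{|I_\sigma|}\,\#\{\text{flags of type }\sigma:\ \eta_{iab}=0\text{ for all }iab\in I_\sigma\}.
\]
In particular $\|\one_\Omega\|_A\ll q^{16}$.
\end{lemma}

\begin{proof}
The subspace of those $x$ whose coordinates are supported on $I_\sigma$ depends only on the flag of type $\sigma$. There are $O(q^{16})$ flags. So both claims follow from the identity
\begin{equation}\label{euler}
 \one_\Omega(x)=q^{16}[x=0]+\sum_\sigma(-1)^{\dim\sigma}\#\{\text{flags of type }\sigma:\ x\text{ is supported on }I_\sigma\}.
\end{equation}
The pairs consisting of a cone $\sigma\ne\{0\}$ and a flag of type $\sigma$ are the cells of a subdivision of the spherical building of $G'(k)$. The cells counted in (\ref{euler}) form a closed subcomplex $\mathcal D_x$, which meets each apartment in an intersection of closed hemispheres. The sum in (\ref{euler}) is $1$ minus the Euler characteristic of $\mathcal D_x$.

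If $x\in\Omega$ then $\mathcal D_x$ is empty. Otherwise $\lim_{t\to0}\lambda(t)x$ would exist for some non-trivial one-parameter subgroup $\lambda$ of $G'$. The limit would be a point of $\Omega$ fixed by $\lambda$, contrary to Lemma \ref{open_orbit}.

If $x=0$ then $\mathcal D_x$ is the whole building. By the Solomon--Tits theorem this is homotopy equivalent to a wedge of $q^{16}$ spheres of dimension $6$. The sum is then $-q^{16}$.

If $x\ne0$ and $\Disc(x)=0$, Lemma \ref{open_orbit} gives a point $\lambda\in\mathcal D_x$ at which all non-zero coordinates of $x$ have strictly positive weight. No point of $\mathcal D_x$ is opposite to $\lambda$, since in a common apartment this would force $x=0$. So each point of $\mathcal D_x$ is joined to $\lambda$ by a unique geodesic, which varies continuously and stays in $\mathcal D_x$. Thus $\mathcal D_x$ is contractible, and the sum is $0$.
\end{proof}

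\end{document}
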